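\documentclass{article}
\usepackage[textheight=9in,textwidth=5.5in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\dmix}{d_{\mathrm{mix}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Downsampling is Optimal for Streaming Algorithms\\ on Markovian Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm that needs $n$ IID samples can be run on a Markov chain with mixing time $\tmix$ by keeping one data-point in every $O(\tmix\log n)$. Kumar and Sarkar removed this logarithm for streaming PCA. We ask whether it can be removed for streaming algorithms in general, and we prove that it cannot. For every memory budget $n^{a}$ with $0<a<1$, we construct a decision problem whose sample complexity on IID data is $\Theta(n)$, with or without the memory constraint. On a reversible Markov chain, its sample complexity is $\Theta(\tmix n)$ for offline algorithms and $\Theta(\tmix n\log n)$ for streaming algorithms, even if they are given polynomially more memory. The worst-case price of Markovian dependence for streaming algorithms is therefore $\Theta(\tmix\log n)$, and downsampling attains it. The proof uses a fast-mixing chain whose trajectory hides most of a bias in its stationary distribution, and a lifting theorem that turns streaming algorithms into decision trees.
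\end{abstract}

\section{Introduction}
Streaming algorithms, such as Oja's rule for principal component analysis (PCA) \cite{oja}, read each data-point once and store far less than the dataset. Their guarantees are usually proved for IID data. In MCMC, reinforcement learning and token algorithms on networks, the data come instead from a Markov chain, and the object of interest is a property of its stationary distribution.

\textit{Our goal is to determine how many more samples a streaming algorithm needs, in the worst case, when IID data are replaced by Markovian data.}

\paragraph{Downsampling:} There is one standard reduction that works for every problem and needs no extra storage. Keep every $k^{\text{th}}$ data-point, with $k$ of order $\tmix\log n$. The $n$ retained points are then close in total variation to an IID sample. This idea underlies the blocking method \cite{yu}, SGD with data drop \cite{bresler}, and downsampled streaming PCA \cite{chen}. The factor $\tmix$ is clearly needed, since a chain may repeat each data-point that many times. The factor $\log n$ comes from a union bound.

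\paragraph{Removing the logarithm:} For particular problems the logarithm is unnecessary. Kumar and Sarkar \cite{ks} showed that Oja's algorithm, run on the whole trajectory, has a leading error term that exceeds the IID one by a factor of order $1/(1-|\lambda_2(P)|)$. This matches the offline rate obtained from \cite{neeman}. They suggested that their tools would extend to other online algorithms. Sharp leading terms are also known for linear stochastic approximation \cite{mou}. One might hope that a single log-free reduction lies behind such results.

\textbf{Our contribution:} We show that no such reduction exists. Table~\ref{tab} gives the four sample complexities of the problem that we construct. Bounded memory alone costs a constant factor, and dependence alone costs a factor $\tmix$. Together they cost $\tmix\log n$.

\begin{table}[htb]\centering
\begin{tabular}{|c|c|c|c|}\hline
Markov? & Online? & Log-free? & Sample complexity\\\hline
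N & N & Y & $\Theta(n)$\\
N & Y & Y & $\Theta(n)$\\
Y & N & Y & $\Theta(\tmix\, n)$\\
\textbf{Y} & \textbf{Y} & \textbf{N} & $\Theta(\tmix\, n\log n)$\\\hline
\end{tabular}
\caption{The problem of Theorem~\ref{thm:main}, for any fixed $0<a<1$. An online algorithm makes one pass and has any memory budget between $n^{a}$ and $n^{a+(1-a)/4}$ bits.}
\label{tab}
\end{table}

The lower bound is unconditional and holds in the data model of \cite{ks}. The chain is reversible, starts in stationarity, and is known to the algorithm. A data-point has only $O(\log n)$ bits, so the algorithm can store polynomially many of them. Its computation is unrestricted. In particular, the bound covers iterate averaging, multilevel Monte Carlo \cite{dorfman} and experience replay \cite{bresler,nakul}. The hard problem is built for this purpose, so the result concerns the worst case over problems and leaves room for log-free results on specific ones.

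\textbf{Related work on lower bounds for Markovian data:} Duchi et al.~\cite{duchi}, Bresler et al.~\cite{bresler} and Beznosikov et al.~\cite{bez} prove lower bounds for stochastic optimization and regression that are proportional to the mixing time. The closest to our question is \cite{bresler}, which shows that downsampling is minimax optimal for least squares up to logarithmic factors. To our knowledge, no earlier result shows that the logarithm is itself necessary, or that streaming algorithms can lose more from dependence than offline algorithms do.

\textbf{Related work on memory lower bounds:} Memory--sample tradeoffs for IID data include Raz's bound for parity learning \cite{raz}, its extensions \cite{grt,pensia}, and bounds in the random-query model \cite{rz,gsv}. Our lifting theorem uses parity samples as a gadget. Its proof adapts the density-restoring partitions of G\"o\"os, Pitassi and Watson \cite{gpw} and the inner-product analysis of Chattopadhyay et al.~\cite{cfkmp}. Such partitions have also been applied to random data streams in \cite{bouland}. Our query lower bound follows the glued-trees argument \cite{childs}, written in the style of \cite{patarin}. Our chain relies on moment matching, a standard device for minimax lower bounds \cite{wuyang}.

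Section~\ref{sec:setup} sets up the model and Section~\ref{sec:main} states the results. Section~\ref{sec:tools} describes the construction, and Section~\ref{sec:inter} states the three theorems on which the lower bound rests. The Supplement contains all remaining proofs.

\section{Problem Setup and Preliminaries}\label{sec:setup}
Let $s_1,s_2,\dots$ be a Markov chain with transition matrix $P$ on a finite set $\Omega$.
\begin{assumption}\label{ass}
The chain is irreducible, aperiodic and reversible, and $s_1$ is drawn from the stationary distribution $\pi$.
\end{assumption}
As in \cite{ks}, each state $s$ has a distribution $D(s)$. Given the states, the data-points $X_t\sim D(s_t)$ are independent. The algorithm sees only the $X_t$, which we call \emph{Markovian data}. By \emph{IID data} we mean independent draws from the marginal $\pi_D:=\sum_s\pi(s)D(s)$.

A \emph{decision problem} consists of a known chain $P$, a family of maps $D$ called \emph{instances}, and an answer $\theta(\pi_D)\in\{0,1\}$ for each instance. An algorithm \emph{solves} the problem if it outputs $\theta(\pi_D)$ with probability at least $2/3$ on every instance.

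An \emph{offline} algorithm is any randomized function of $X_1,\dots,X_T$. A \emph{streaming algorithm with $M$ bits} keeps a state in $\{0,1\}^M$. At time $t$ it replaces the state by an arbitrary function of the state, $X_t$, $t$, and a random string that is not charged to its memory. Its output is a function of the final state and the random string. We write $\log$ for the base-two logarithm and $[R]$ for $\{1,\dots,R\}$.

\subsection{Markov chain mixing times}
Let $\dmix(t):=\max_s\mathrm{TV}(P^t(s,\cdot),\pi)$ and $\tmix:=\min\{t:\dmix(t)\le1/4\}$. Let $|\lambda_2(P)|$ be the second largest absolute value of an eigenvalue of $P$. We use two standard facts \cite{lp}. First, $\dmix(j\tmix)\le2^{-j}$ for integers $j\ge0$. Second, if $P(s,\cdot)\ge\alpha\nu$ for all $s$ and some distribution $\nu$, then $\dmix(t)\le(1-\alpha)^t$ and $|\lambda_2(P)|\le1-\alpha$.

\section{Main Results}\label{sec:main}
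\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Fix $\epsilon\in(0,1)$, and let $n\ge n_0(\epsilon)$, $\tau\ge1$ and $S$ be integers with $\log^3n\le S\le n^{1-\epsilon}$. There is a decision problem, with data-points of at most $C\log n$ bits, whose chain satisfies Assumption~\ref{ass} and
\[
\tau/2\le\tmix\le3\tau,\qquad 1-|\lambda_2(P)|\ge1/(2\tau),
\]
and for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item On IID data, a streaming algorithm with $S$ bits and $n$ samples has error probability at most $1/10$. Every offline algorithm needs at least $cn$ samples.
\item On Markovian data, an offline algorithm solves the problem with $2\tau n$ samples. Every offline algorithm needs at least $c\tau n$ samples.
\item On Markovian data, every streaming algorithm with at most $S\,(n/S)^{1/4}$ bits needs at least
\[
c\,\tau n\,\log\min\{S,\ n/S\}
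\]
samples.
\end{enumerate}
\end{theorem}

We compare this with the standard upper bound.

\begin{proposition}[Downsampling]\label{prop:down}
Suppose a streaming algorithm with $S$ bits has error probability at most $1/10$ on $n$ IID samples. Then a streaming algorithm with $S$ bits has error probability at most $1/5$ on $n\tmix\lceil\log(10n)\rceil$ Markovian samples.
\end{proposition}

\begin{corollary}[Downsampling is optimal]\label{cor:opt}
Fix $0<a<1$ and let $S=\lceil n^a\rceil$. The largest Markovian sample complexity, with $S$ bits, of a problem that satisfies the hypothesis of Proposition~\ref{prop:down} is $\Theta(\tmix\,n\log n)$. It stays of this order if the Markovian algorithm is given $n^{a+(1-a)/4}$ bits.
\end{corollary}
This follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:down}, as does Table~\ref{tab}. The hard problem can also be written as a PCA problem.

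\begin{corollary}[PCA on a structured class]\label{cor:pca}
For all large $d$ and all integers $\tau\ge1$, there are a chain as in Theorem~\ref{thm:main} and a class of instances with bounded, mean-zero data in $\mathbb{R}^d$ with the following property. Estimating the top eigenvector of the stationary covariance with $\sin^2$ error below $1/2$, with probability $2/3$, has the sample complexities in Table~\ref{tab}. Here $n=d^2$, and the memory budget is anything between $d$ and $d^{5/4}$ bits.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:pca} is an encoding of Theorem~\ref{thm:main}. Its class has a tiny eigengap, and the eigenvector is learned through other features of the distribution. It therefore does not conflict with \cite{ks}, where the class is specified by an eigengap and by bounds on the variance and the norm.
\end{remark}

\begin{remark}
For polylogarithmic $S$, Theorem~\ref{thm:main} gives $\Omega(\tmix n\log\log n)$, even against $n^{1/4}$ bits. So the overhead $O(\tmix)$ is unattainable for every $S$ in the range of the theorem.
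\end{remark}

The proof of Theorem~\ref{thm:main} has three steps. We first give a guessing task that IID data solve and that a short trajectory does not (Theorem~\ref{thm:star}). We then hide the answer in a table that releases it only to a successful guess (Theorem~\ref{thm:maze}). Finally, we put the table into the data in such a way that a streaming algorithm can read only a few of its cells (Theorem~\ref{thm:lift}).

\section{Main Technical Tools}\label{sec:tools}
\textbf{Warm-up with black-box reductions:} A \emph{black-box reduction} receives $T$ Markovian samples and makes at most $Q\ge1$ calls to a test $\varphi:\mathcal{X}^n\to\{0,1\}$. Whenever $\varphi$ returns $\theta$ with probability at least $9/10$ on IID data, the reduction must return $\theta$ with probability at least $2/3$. It must work for every finite alphabet $\mathcal X$ and every $D$, with the same $T$ and $Q$. Its memory is unlimited.

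\begin{proposition}\label{prop:bb}
Let $n\ge2$ and $\lambda\in(0,1)$. Consider the chain on $10n^2$ states that stays put with probability $\lambda$ and otherwise jumps to a uniform state. Every black-box reduction has
\[
T\ \ge\ \frac{n-1}{\ln(1/\lambda)}\,\ln\frac{n-1}{\ln(3Q)}.
\]
\end{proposition}
Downsampling uses one call and $n\lceil\ln(10n)/\ln(1/\lambda)\rceil$ samples. So, for fixed $\lambda$ and $Q=\exp(n^{o(1)})$, it is optimal up to a factor $1+o(1)$.

The test in the proof rejects any two samples that come from the same state. It depends on the instance, and the reduction cannot look inside it. Theorem~\ref{thm:main} has no oracle, so the test must be carried by the data. Each step of the test then takes many samples, and an algorithm has ample time to space out the points that it submits. We need an obstacle that spacing does not remove.

\textbf{A chain that hides a bias:} Fix integers $\ell,R\ge1$ with $R\le n/40$. The \emph{star chain} $W$ has a centre $o$ and leaves $(i,j)$, with $i\in[R]$ and $0\le j\le\ell$. The leaves with first index $i$ form \emph{group} $i$. With $\rho_j:=j/(2\ell)$, set
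\begin{equation}\label{eq:star}
W(o,(i,j))=\frac{2^{-\ell}\binom{\ell}{j}}{n(1-\rho_j)},\qquad W((i,j),(i,j))=\rho_j,\qquad W((i,j),o)=1-\rho_j .
\end{equation}
The remaining mass at $o$ is a self-loop. Every state moves to $o$ with probability at least $1/2$. The chain is reversible because its graph is a tree with loops.

Given $\sigma\in\{\pm1\}^R$, the centre shows the \emph{label} $o$, and the leaf $(i,j)$ shows the label $(i,\sigma_i(-1)^{\ell-j})$. For $t\ge0$ define
\[
p_t^{\pm}:=\frac1n\sum_{j:\,(-1)^{\ell-j}=\pm1}2^{-\ell}\binom{\ell}{j}\rho_j^{\,t},\qquad \Delta_t:=p_t^+-p_t^-,\qquad \gamma:=n\sum_{t\ge0}\Delta_t ,
\]
with $0^0=1$. Thus $p_t^\pm$ is the probability that the chain, from $o$, enters a given group at a leaf of the given parity and spends exactly $t+1$ steps there.

\begin{lemma}\label{lem:diff}
We have $\Delta_t\ge0$ for all $t$, $\Delta_t=0$ for $t<\ell$, and $\gamma\ge(4e)^{-\ell}$.
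\end{lemma}
\begin{proof}
By definition $n\Delta_t=2^{-\ell}(2\ell)^{-t}\sum_j(-1)^{\ell-j}\binom{\ell}{j}j^t$. The sum counts the surjections from $[t]$ onto $[\ell]$. For $t=\ell$ it equals $\ell!\ge(\ell/e)^\ell$.
\end{proof}

Only about a $\gamma$ fraction of the visits to group $i$ say anything about $\sigma_i$. These visits last more than $\ell$ steps, so they bias the stationary distribution by about $\ell\gamma$. Consider guessing $\sigma$ by a vector $\xi\in\{-1,0,1\}^R$. With $n$ IID samples one obtains $\ip{\sigma}{\xi}\gtrsim\ell\gamma R$. A trajectory of length $T$ reveals only about $\gamma RT/n$ coordinates of $\sigma$, so it needs $T\gtrsim\ell n$. We will take $\ell$ of order $\log R$.

\textbf{A table that checks the guess:} Fix $\delta\in(0,1]$ and integers $m>2R$ and $J\ge1$. A \emph{maze for $(\sigma,\theta_1)$}, where $\theta_1\in\{0,1\}$, has vertices $(i,u)$ with $0\le i\le R$ and $u\in[mJ]$. Its \emph{root} is $(0,1)$. Layer $i$ has a hidden colouring $c_i:[mJ]\to\mathbb{Z}_m$ that uses each colour $J$ times, and $c_0(1)=0$. Let $G\subset\mathbb{Z}_m$ consist of the residues of the integers in $[\delta R/4,R]$. The maze is a table with $(3R+1)mJ$ cells of two kinds.
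\begin{itemize}
\item For $i\in[R]$, $u\in[mJ]$ and $b\in\{-1,0,1\}$, a \emph{pointer cell} leads from $(i-1,u)$ to a vertex $(i,u')$ with $c_i(u')=c_{i-1}(u)+\sigma_ib$. It holds $u'$.
\item For $u\in[mJ]$, the \emph{terminal cell} of $(R,u)$ holds $\theta_1\one[c_R(u)\in G]$.
\end{itemize}
Following the pointers $\xi_1,\dots,\xi_R$ from the root leads to the terminal value
\begin{equation}\label{eq:path}
\theta_1\,\one\big[\ip{\sigma}{\xi}\ge\delta R/4\big].
\end{equation}
In a \emph{random maze}, the colourings are independent and uniform subject to these constraints. Given the colourings, the pointers are independent and uniform among their $J$ allowed values.

\textbf{Charging memory for queries:} Let $z=(z_v)_{v\in[K]}$ be a table with $z_v\in\F^w$. Give cell $v$ the \emph{key} $\kappa_v:=(z_v,r_v)$, where $r_v\in\F^k$. A \emph{share} is a triple $(v,a,\ip{a}{\kappa_v})$, with $v\in[K]$ and $a\in\F^{w+k}$ uniform and independent. An algorithm can read any chosen cell by waiting for its shares and solving a linear system. The difficulty is the converse. Every cell recurs many times in the stream, and an algorithm may keep a little information about all cells at once. We show that this gives it no real advantage over reading a few cells in full.

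\section{Intermediate Theorems for the Lower Bound}\label{sec:inter}
Let $\pi_W$ be the stationary distribution of $W$, and set $\delta:=\ell\gamma/4$.

\begin{theorem}\label{thm:star}
\begin{enumerate}[label=(\alph*)]
\item We have $\pi_W(o)\ge1-4R/n$. All groups have the same stationary mass, which lies in $[0.9/n,\,4/n]$. Given that a draw from $\pi_W$ lies in group $i$, its sign has mean $\delta_0\sigma_i$, where $\delta_0\in[\delta,1]$ depends on neither $i$ nor $\sigma$.
\item There are a random variable $Z$, whose law does not depend on $\sigma$, and a set $U=U(Z)\subseteq[R]$ with $\E|U|\le\gamma RT/n$, such that the first $T$ labels of the chain started at $o$ can be generated as a function of $(Z,\sigma_U)$.
\end{enumerate}
\end{theorem}
Part (b) says that the trajectory is no more informative than an erasure channel. The next theorem shows that too few unerased coordinates leave the maze unsolvable.

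\begin{theorem}\label{thm:maze}
Fix $U\subseteq[R]$ with $|U|\le\delta R/8$, and fix $\sigma_U$. Let the other coordinates of $\sigma$ and the bit $\theta_1$ be uniform and independent. An algorithm that reads at most $Q$ cells of a random maze outputs $\theta_1$ with probability at most
\[
\frac12+\frac{5Q^2}{J}+\frac{QR}{m}+Q\exp\Big(-\frac{\delta^2R}{128}\Big).
\]
\end{theorem}

The last theorem does not involve Markov chains.

\begin{theorem}[Lifting]\label{thm:lift}
Let $h,k,K,M$ be positive integers with $4K2^h\le2^{k/8}$, and let $r_1,\dots,r_K$ be uniform and independent. Consider a streaming algorithm with $M$ bits that reads $T$ IID shares, and set $B:=\lceil T/K\rceil$. There is a randomized decision tree that reads at most $BM$ cells of $z$ and whose output is, for every $z$, within total variation distance
\[
B\big(3\cdot2^{-k/8}+K2^{-h}\big)
\]
of the output of the streaming algorithm.
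\end{theorem}
Thus each bit of memory buys at most one query per $K$ samples. Section~\ref{sup:main} combines the three theorems.

\section{Conclusion}
We have determined the worst-case price of Markovian dependence for streaming algorithms with memory $n^a$, $0<a<1$. It is $\Theta(\tmix\log n)$, even for problems on which streaming is free for IID data and offline algorithms pay only $\Theta(\tmix)$. Log-free streaming guarantees, such as the one for Oja's algorithm, must therefore use the structure of the problem.

Three questions remain. For polylogarithmic memory, our bounds leave a gap between $\log\log n$ and $\log n$. Our chain has hidden states of polynomially small stationary mass, and we do not know whether a fixed chain can force the logarithm. Finally, our lifting theorem covers only one pass.

\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
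\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{lemma}{0}\setcounter{equation}{0}

\section*{Supplement}
\begin{itemize}
\item Section~\ref{sup:not} fixes notation for shares.
\item Section~\ref{sup:down} proves Propositions~\ref{prop:down} and~\ref{prop:bb}.
\item Section~\ref{sup:useful} proves two lemmas used for lifting.
\item Section~\ref{sup:inter} proves Theorems~\ref{thm:star}, \ref{thm:maze} and~\ref{thm:lift}.
\item Section~\ref{sup:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:pca}.
\end{itemize}

\section{Notation and assumptions}\label{sup:not}
Here and in Section~\ref{sup:useful} we assume $4K2^h\le2^{k/8}$, which implies $k\ge8$ and $h<k$. We write $\eta:=2^{-k/8}$.

Let $\mathcal A$ be the set of $h\times(w+k)$ matrices over $\F$ whose last $k$ columns form a matrix of rank $h$. A \emph{block} is a tuple $x=(x_v)_{v\in[K]}$ with $x_v=(A_v,b_v)\in\mathcal A\times\F^h$. We use three product measures on blocks. In all three, each $A_v$ is uniform on $\mathcal A$.
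\begin{itemize}
\item Under $\mu$, $b_v=A_v\kappa_v$ for every $v$.
\item Under $\nu$, each $b_v$ is uniform and independent of $A_v$.
\item Under $\nu_I$, where $I\subseteq[K]$, the cells in $I$ follow $\mu$ and the others follow $\nu$. This measure depends only on $\kappa_I$.
\end{itemize}
On one cell, the density of $\mu$ with respect to $\nu$ is $2^h\one[A_v\kappa_v=b_v]$. For any $z_v$ and any $(A_v,b_v)$, exactly $2^{k-h}$ values of $r_v$ satisfy $A_v\kappa_v=b_v$.

\section{Downsampling and Black-Box Reductions}\label{sup:down}
\begin{proof}[Proof of Proposition~\ref{prop:down}]
Keep every $g^{\text{th}}$ data-point, where $g=\tmix\lceil\log(10n)\rceil$. Given the earlier retained states, each retained state has a law within $\dmix(g)\le1/(10n)$ of $\pi$. Coupling them one at a time shows that the retained sample is within $1/10$ of $\pi_D^{\otimes n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bb}]
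Assign to the states disjoint, uniformly random subsets of $\mathcal X$ of size $H$, and let $D(s)$ be uniform on the set of $s$. Let $\varphi$ return $\theta$ if its arguments lie in $n$ different sets, and $0$ otherwise. On IID data it returns $\theta$ with probability at least $1-\binom n2/(10n^2)\ge9/10$.

Let $H\to\infty$ and $|\mathcal X|/H\to\infty$. Up to a vanishing error, the observed symbols are distinct, uniformly random and independent of the states. Also, the probability that a given unobserved symbol lies in one of the sets vanishes.

If $\theta=0$, every call returns $0$, so the calls depend only on the observed symbols and the coins. The run with $\theta=1$ is identical unless one of these calls is accepted. Up to the vanishing error, an accepted call consists of symbols observed at times $t_1<\dots<t_n$ at which the states are distinct. For fixed times this has probability at most
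\[
\prod_{i<n}\big(1-\lambda^{t_{i+1}-t_i}\big)\le\exp\Big(-\sum_{i<n}\lambda^{t_{i+1}-t_i}\Big)\le\exp\big(-(n-1)\lambda^{T/(n-1)}\big),
\]
by convexity. The two runs must differ with probability at least $1/3$. Hence $(n-1)\lambda^{T/(n-1)}\le\ln(3Q)$, which is the claim.
\end{proof}

\section{Useful Results}\label{sup:useful}
\begin{lemma}\label{lem:ext}
Fix $z$, $I$ and $r_I$. Let $X$ be a set of blocks with $\nu_I(X)>0$. Suppose that, for all nonempty $H\subseteq[K]\setminus I$ and all values $\bar x_H$,
\begin{equation}\label{eq:spread}
\nu_I(x_H=\bar x_H\mid X)\le2^{k|H|/2}\,\nu(x_H=\bar x_H).
\end{equation}
If $r$ is uniform outside $I$, then $\E_r|\mu(X)-\nu_I(X)|\le\eta\,\nu_I(X)$.
\end{lemma}
\begin{proof}
The density of $\mu$ with respect to $\nu_I$ is $\prod_{v\notin I}\sum_{\beta_v\in\F^h}(-1)^{\beta_v^T(A_v\kappa_v+b_v)}$. Therefore
\[
\frac{\mu(X)}{\nu_I(X)}-1=\sum_{\beta\neq0}\Phi_\beta(r),\qquad
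\Phi_\beta(r):=\E_{x\sim\nu_I(\cdot\mid X)}\,(-1)^{\sum_{v\notin I}\beta_v^T(A_v\kappa_v+b_v)} .
\]
Fix $\beta\ne0$ and let $H:=\{v:\beta_v\ne0\}$. For $v\in H$, let $\alpha_v(x)$ be the last $k$ entries of $\beta_v^TA_v$. The sign above equals $(-1)^{\sum_{v\in H}\ip{\alpha_v(x)}{r_v}}$ times a sign that does not depend on $r$. So, for independent $x,x'\sim\nu_I(\cdot\mid X)$, orthogonality of characters gives
\[
\E_r\Phi_\beta^2\le\Pr[\alpha_H(x)=\alpha_H(x')]\le\max_{\bar\alpha}\nu_I(\alpha_H=\bar\alpha\mid X).
\]
Under $\nu$, the vectors $\alpha_v$ are independent and uniform on $\F^k\setminus\{0\}$. By \eqref{eq:spread}, the right side is at most $(2^{k/2}/(2^k-1))^{|H|}$. Hence $\E_r|\Phi_\beta|\le2^{(1-k/4)|H|}$. Summing over $\beta$,
\[
\E_r\Big|\frac{\mu(X)}{\nu_I(X)}-1\Big|\le\big(1+2^{h+1-k/4}\big)^K-1\le4K2^{h-k/4}\le\eta ,
\]
where we used $e^y-1\le2y$ for $0\le y\le1$.
\end{proof}

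\begin{lemma}[Simulating one block]\label{lem:step}
Let $f$ map blocks to $\{0,1\}^M$, where $M\ge1$. There is a randomized procedure that, given $I$ and $\kappa_I$, either aborts or does the following. It reads the cells of $z$ in a set $F\subseteq[K]\setminus I$ with $|F|\le M$, and it outputs a message $y$ and values $r_F$.

Extend $(r_I,r_F)$ to all cells uniformly at random. Then, for every $z$, the law of $(y,r)$ is within total variation distance $2\eta$ of the law of $(f(x),r)$ when $r$ is uniform outside $I$ and $x\sim\mu$ given $r$. An abort counts as a separate outcome.
\end{lemma}
\begin{proof}
\emph{The partition.} For each $y\in\{0,1\}^M$, start from $Y:=f^{-1}(y)$. While $\nu_I(Y)\ge\eta2^{-M}$, choose an inclusion-maximal $F\subseteq[K]\setminus I$ for which some value $\bar x_F$ satisfies
\begin{equation}\label{eq:greedy}
\nu_I(x_F=\bar x_F\mid Y)\ge2^{k|F|/2}\,\nu(x_F=\bar x_F).
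\end{equation}
The empty set qualifies, so such an $F$ exists. Declare $X:=Y\cap\{x_F=\bar x_F\}$ a \emph{piece} and remove it from $Y$. Each piece is nonempty, so the process ends. The blocks left over, for all $y$ together, have $\nu_I$-measure at most $\eta$.

By maximality, $\nu_I(\cdot\mid X)$ satisfies the bound in \eqref{eq:spread} for every nonempty $H$ disjoint from $I\cup F$. Otherwise $F\cup H$ would satisfy \eqref{eq:greedy}. Moreover,
\[
\nu(x_F=\bar x_F)\ge\nu_I(X)\ge\eta2^{-M}\,2^{k|F|/2}\,\nu(x_F=\bar x_F),
\]
so $|F|\le2M/k+1/4\le M$.

\emph{The procedure.} Choose the piece $X$ with probability $\nu_I(X)$, and abort with the remaining probability. This needs only $\kappa_I$. Let $y$, $F$ and $\bar x_F=(\bar A_v,\bar b_v)_{v\in F}$ be the data of the piece. Read $z_F$. For each $v\in F$, draw $r_v$ uniformly among the $2^{k-h}$ solutions of $\bar A_v(z_v,r_v)=\bar b_v$. Output $y$ and $r_F$.

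\emph{The error.} Take densities of the pair (piece, $r$) with respect to the uniform law of $r$ outside $I$. In the true experiment the density at $(X,r)$ is $\mu(X)$. In the simulation it is
\[
\nu_I(X)\,2^{h|F|}\,\one[\bar A_v\kappa_v=\bar b_v\text{ for all }v\in F]=\nu_{I\cup F}(X).
\]
If the indicator is zero, both densities vanish. Otherwise $\nu_{I\cup F}(\cdot\mid X)=\nu_I(\cdot\mid X)$, and Lemma~\ref{lem:ext} applies with $I\cup F$ in place of $I$. Averaging over $r_F$ gives $\E_r|\mu(X)-\nu_{I\cup F}(X)|\le\eta\,\nu_I(X)$. Summing over the pieces, the simulated law exceeds the true law by a total mass of at most $\eta$, apart from the abort. The abort has probability at most $\eta$.
\end{proof}

\section{Proofs: Intermediate Theorems}\label{sup:inter}
\begin{proof}[Proof of Theorem~\ref{thm:star}]
(a) Detailed balance gives
\[
\pi_W(i,j)=\pi_W(o)\,\frac{2^{-\ell}\binom\ell j}{n(1-\rho_j)^2}.
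\]
Since $0\le\rho_j\le1/2$, the mass of a group lies between $\pi_W(o)/n$ and $4\pi_W(o)/n$. Hence $\pi_W(o)\ge1-4R/n\ge0.9$.

Because $(1-\rho)^{-2}=\sum_t(t+1)\rho^t$, the leaves of group $i$ that show the sign $\pm\sigma_i$ have mass $\pi_W(o)\sum_t(t+1)p_t^\pm$. By Lemma~\ref{lem:diff},
\[
\delta_0\ge\frac n4\sum_{t}(t+1)\Delta_t\ge\frac{\ell\gamma}{4}=\delta .
\]

(b) Cut the trajectory at its visits to $o$. The excursions are IID. An excursion that shows the label $(i,b)$ exactly $t+1$ times has probability $p_t^-+\Delta_t\one[b=\sigma_i]$. Since $\Delta_t\ge0$, we can generate an excursion by drawing one of the following symbols:
\begin{itemize}
\item a loop at $o$, with probability $W(o,o)$;
\item a plain symbol $(i,b,t)$, with probability $p_t^-$, which shows $(i,b)$ for $t+1$ steps;
\item a marked symbol $(i,t)$, with probability $\Delta_t$, which shows $(i,\sigma_i)$ for $t+1$ steps.
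\end{itemize}
These probabilities do not depend on $\sigma$. Let $Z$ be a list of $T$ independent symbols, which cover at least $T$ steps. Let $U$ be the set of groups that receive a marked symbol. Then $(Z,\sigma_U)$ determines the labels, and $\E|U|\le TR\sum_t\Delta_t=\gamma RT/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maze}]
We may assume that the algorithm is deterministic and never repeats a query, and that $Q\ge1$. We may also assume that the claimed bound is less than $1$, so that $J>2Q$.

The \emph{null oracle} answers pointer queries with independent uniform elements of $[mJ]$, and terminal queries with $0$. A vertex is \emph{touched} once it has been the subject of a query or the answer to one. The root is touched from the start. At most $2Q+1$ vertices are ever touched. Call a null transcript \emph{good} if every pointer answer was untouched before it was given. A null transcript fails to be good with probability at most $Q(2Q+1)/(mJ)\le Q^2/J$.

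Fix a good transcript with $q$ pointer queries and $V$ touched vertices other than the root. Its probability under the null oracle is $(mJ)^{-q}$. The queried pointers form a forest, and $V-q$ of its trees do not contain the root.

Now fix $\sigma$ and either value of $\theta_1$. Call a colouring of the touched vertices \emph{admissible} if the root has colour $0$ and the $q$ pointer constraints hold. There are $m^{V-q}$ admissible colourings, since one colour can be chosen freely in each tree without the root. Revealing the colours one at a time shows that each of them has probability at least
\[
\Big(\frac{J-2Q}{mJ}\Big)^{V}\ge m^{-V}\Big(1-\frac{4Q^2}{J}\Big).
\]
Given an admissible colouring, the $q$ pointers take their recorded values with probability $J^{-q}$. The terminal answers are all $0$ provided that no queried terminal vertex has its colour in $G$.

Consider a queried terminal vertex. If its tree does not contain the root, its colour lies in $G$ for a fraction $|G|/m\le R/m$ of the admissible colourings. Otherwise its colour is $\ip\sigma\xi$ modulo $m$, where $\xi\in\{-1,0,1\}^R$ is determined by the transcript. The coordinates in $U$ contribute at most $\delta R/8$ to $\ip\sigma\xi$. By Hoeffding's inequality,
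\[
\Pr_\sigma\big[\ip\sigma\xi\ge\delta R/4\big]\le\exp(-\delta^2R/128).
\]
Averaging over $\sigma$, a random maze produces the transcript with probability at least
\[
(mJ)^{-q}\Big(1-\frac{4Q^2}J-\frac{QR}m-Qe^{-\delta^2R/128}\Big).
\]
So, for each value of $\theta_1$, the law of the transcript is within $5Q^2/J+QR/m+Qe^{-\delta^2R/128}$ of the null law. The null law does not depend on $\theta_1$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The tree first samples the random string of the algorithm and the cell indices of all $T$ shares. Split the stream into $B$ consecutive batches of at most $K$ shares. A batch contains some cell more than $h$ times with probability at most $K/(h+1)!\le K2^{-h}$. If this happens, the tree aborts.

Otherwise, each batch can be generated from independent uniform $h\times(w+k)$ matrices $A_v$ and the vectors $A_v\kappa_v$, by using one row for each occurrence of $v$. Conditioning all the $A_v$ to lie in $\mathcal A$ changes the law of a batch by at most $K2^{h-k}\le\eta$. After this change, the memory at the end of a batch is a known function of the memory at its start and of a block $x\sim\mu$. The blocks are independent given $r$.

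The tree maintains a simulated memory, a set $I$ that is initially empty, and the keys $\kappa_I$. For each batch it applies Lemma~\ref{lem:step} to the function that computes the next memory. It then replaces the memory by $y$, and $I$ by $I\cup F$. In total it reads at most $BM$ cells.

Let $\mathcal R_j$ be the joint law of the memory and $r$ after $j$ blocks. Let $\mathcal S_j$ be the joint law of the simulated memory and $r$, where $r_I$ is extended uniformly to all cells. Then $\mathcal R_0=\mathcal S_0$ and $\mathcal R_{j+1}=\mathcal R_j\mathcal K_j$, where $\mathcal K_j$ is a Markov kernel on pairs (memory, $r$). We let $\mathcal K_j$ fix the abort outcome. Applying Lemma~\ref{lem:step} conditionally on the state of the tree gives $\mathrm{TV}(\mathcal S_j\mathcal K_j,\mathcal S_{j+1})\le2\eta$. Kernels do not increase total variation, so $\mathrm{TV}(\mathcal R_B,\mathcal S_B)\le2\eta B$. Adding the two earlier errors proves the theorem.
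\end{proof}

\section{Main Results: Details and Proofs}\label{sup:main}
\subsection{Proof of Theorem~\ref{thm:main}}
Throughout, $n$ is large in terms of $\epsilon$, and the $o(1)$ terms are uniform in $S$ and $\tau$.

\subsubsection{Parameters}
Let $N:=n/S\ge n^\epsilon$, and set
\begin{gather*}
R:=\lfloor\min\{S/8,\ N^{0.01}\}\rfloor,\qquad \ell:=\lfloor(\log R)/16\rfloor,\\
m:=\lceil N^{0.33}\rceil,\qquad J:=\lceil N^{0.64}\rceil,\qquad Q:=\lfloor N^{0.3}\rfloor,\qquad w:=\lceil\log(mJ)\rceil,\\
h:=10\lceil\log n\rceil,\qquad k:=10h,\qquad \Lambda:=\lfloor S/(8k^2)\rfloor,\qquad K:=\Lambda(3R+1)mJ .
\end{gather*}
Then $R\ge(\log^3n)/9$, $w<k$ and $\Lambda\ge S/(16k^2)$. We also have $\log R\ge\frac1{200}\log\min\{S,N\}$, so
\begin{equation}\label{eq:ell}
\ell\ge\tfrac1{6400}\log\min\{S,N\}.
\end{equation}
Since $\ell\ge4$ and $(4e)^2<2^7$, Lemma~\ref{lem:diff} gives $\delta^2\ge2^{-7\ell}\ge R^{-7/16}$. Hence
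\begin{equation}\label{eq:snr}
\delta^2R\ge\sqrt R\ge\tfrac13\log^{3/2}n .
\end{equation}
Finally, $mJ\le2N^{0.97}$ and $(R+1)(3R+1)\le8N^{0.02}$, so
\begin{equation}\label{eq:time}
8kK(R+1)\le(16/k)\,SN^{0.99}\le n/2 .
\end{equation}
In particular $K\le n$, and $4K2^h\le2^{k/8}$.

\subsubsection{The chain and the instances}
A state is a triple $(y,v,a)$, where $y$ is a state of the star chain, $v\in[K]$ and $a\in\F^{w+k}$. At each step the chain stays put with probability $1-1/\tau$. Otherwise it \emph{refreshes}: $y$ makes one step of $W$, and $(v,a)$ is redrawn uniformly. An \emph{epoch} is a time interval that begins at time $1$ or at a refresh and ends just before the next refresh.

This chain satisfies Assumption~\ref{ass}, with $\pi$ the product of $\pi_W$ and the uniform law. Every row of $P$ dominates $1/(2\tau)$ times the uniform law on $\{y=o\}$. So $|\lambda_2(P)|\le1-1/(2\tau)$ and $\dmix(3\tau)\le e^{-3/2}<1/4$. For $t\le\tau/2$ we have $P^t(s,s)\ge1/2$, while $\pi(s)<1/4$. Hence $\tmix\ge\tau/2$.

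An instance consists of:
\begin{itemize}
\item a vector $\sigma\in\{\pm1\}^R$, two bits $\theta_1,\theta_2$, and a maze for $(\sigma,\theta_1)$;
\item a table $z$ with $K$ cells, in which each cell of the maze, written as an element of $\F^w$, is the sum of its own $\Lambda$ cells of $z$;
\item vectors $r_1,\dots,r_K\in\F^k$.
\end{itemize}
The state $(y,v,a)$ emits the label of $y$ and the share $(v,a,\ip a{\kappa_v})$. If $y$ lies in one of the groups $1,\dots,10$, it also emits $\theta_2$. A data-point therefore has $O(\log n)$ bits. The answer is $\theta:=\theta_1\oplus\theta_2$. It is a function of $\pi_D$, because the support of $\pi_D$ determines $\theta_2$ and all the keys, and $\theta_1=1$ exactly when some terminal cell is nonzero.

We use one fact about decoding. Among $8kK$ IID shares, a given cell appears at least $4k$ times, except with probability $e^{-k}$, by the Chernoff bound. Also, $4k$ uniform vectors fail to span $\F^{w+k}$ with probability at most $2^{w+k-4k}\le e^{-k}$. So these shares determine the key of that cell except with probability $2e^{-k}$.

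\subsubsection{IID data: part (a)}
The algorithm has two phases.

In the first phase it reads $\lfloor n/2\rfloor$ samples. It sets $\xi_i$ to the sign of the first sample from group $i$, or to $0$ if there is none. It also records $\theta_2$, which by Theorem~\ref{thm:star}(a) it misses with probability at most $e^{-4.5}+o(1)$.

Each group is seen with probability at least $1/3$, and these events are pairwise negatively correlated. Given the groups of all the samples, the $\xi_i$ are independent, and $\sigma_i\xi_i$ has mean $\delta_0$ for each group that is seen. So $\ip\sigma\xi$ has mean at least $\delta R/3$ and variance at most $2R$. By Chebyshev's inequality and \eqref{eq:snr},
\[
\Pr\big[\ip\sigma\xi<\delta R/4\big]\le288/(\delta^2R)=o(1).
\]

In the second phase the algorithm follows $\xi$ through the maze, reading $R+1$ cells in turn. To read one, it takes the next $8kK$ samples and runs Gaussian elimination for the $\Lambda$ relevant cells of $z$ in parallel. By \eqref{eq:time} this phase uses at most $n/2$ samples. It fails with probability at most $2(R+1)\Lambda e^{-k}=o(1)$. By \eqref{eq:path}, the last cell holds $\theta_1$.

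The memory used is at most $2R+4k^2\Lambda+O(\log n)\le S$ bits, and the error probability is at most $1/10$.

For the lower bound, fix all of the instance except $\theta_2$. With at most $n/200$ samples, the groups $1,\dots,10$ appear with probability at most $1/5$. So the success probability, averaged over $\theta_2$, is at most $3/5$.

\subsubsection{Markovian data, offline: part (b)}
With probability $1-o(1)$, a trajectory of length $2\tau n$ contains at least $n$ epochs. Their shares are IID. By \eqref{eq:time} they determine all the keys, and hence $\theta_1$, except with probability $2Ke^{-k}$. From any state, $W$ enters one of the groups $1,\dots,10$ within two steps with probability at least $5/n$. So $\theta_2$ is missed with probability at most $e^{-5/2}+o(1)$. The total error probability is below $1/3$.

Conversely, a trajectory of length $T\le\tau n/200$ has at most $1+n/200$ epochs in expectation. The state in each epoch has law $\pi$, independently of the refresh times. So $\theta_2$ is seen with probability at most $1/5+o(1)$, and the average success probability is at most $3/5+o(1)$.

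\subsubsection{Markovian data, streaming: part (c)}
Consider a streaming algorithm with $M\le SN^{1/4}$ bits and $T\le\tau\ell n/2000$ samples. Draw a random instance as follows. Take $\theta_2=0$, and let $\sigma$, $\theta_1$ and $r$ be uniform. Take a random maze, and split each of its cells uniformly at random into $\Lambda$ summands.

\emph{Step 1: reveal the labels.} Let $T':=\lfloor\ell n/1000\rfloor$. With probability $1-o(1)$, there are at most $T'$ epochs and the star chain starts at $o$. Condition on this event, which is independent of the instance. Generate the labels of the epochs by Theorem~\ref{thm:star}(b). Then
\[
\E|U|\le\gamma RT'/n\le\delta R/250,
\]
so $|U|\le\delta R/8$ except with probability $1/30$.

Condition on the refresh times, on $\sigma_U$, and on a value of $Z$ with $|U|\le\delta R/8$. All labels are now fixed. The coordinates of $\sigma$ outside $U$ and the bit $\theta_1$ are still uniform and independent. Merge the steps of each epoch into one step. What remains is a streaming algorithm with $M$ bits that reads at most $T'$ IID shares.

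\emph{Step 2: lift.} Since $K\ge\Lambda N^{0.97}$, the number of batches satisfies
\[
B=\lceil T'/K\rceil\le1+16k^2N^{0.03}\log n .
\]
Theorem~\ref{thm:lift} replaces the algorithm by a decision tree that reads at most $BM$ cells of $z$. The error is $B(3\cdot2^{-k/8}+K2^{-h})=o(1)$.

\emph{Step 3: pass to the maze.} Any $\Lambda-1$ summands of a maze cell are uniform and independent of the maze. We may therefore answer the queries of the tree with fresh random strings, and read a maze cell only when its last summand is requested. The number of maze cells read is at most
\[
BM/\Lambda\le16k^2BN^{1/4}=O(N^{0.28}\log^5n)\le Q .
\]

\emph{Step 4: apply the query bound.} We have $Q^2/J\le N^{-0.04}$ and $QR/m\le N^{-0.02}$. By \eqref{eq:snr}, $Qe^{-\delta^2R/128}=o(1)$. So Theorem~\ref{thm:maze} bounds the conditional success probability by $1/2+o(1)$.

Removing the conditioning, the algorithm succeeds on the random instance with probability at most $1/2+1/30+o(1)<2/3$. Every algorithm that solves the problem therefore has $T>\tau\ell n/2000$. Together with \eqref{eq:ell}, this proves part (c). \qed

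\subsection{Proof of Corollary~\ref{cor:pca}}
Apply Theorem~\ref{thm:main} with $n=d^2$, $S=d$ and $\epsilon=1/2$. A data-point $X$ has $O(\log d)$ bits. Let $\phi(X)$ be the unit vector proportional to $(0,0,1,X,0,\dots,0)\in\mathbb{R}^d$, and replace $X$ by
\[
Y:=2\omega\,e_g+\omega'\phi(X).
\]
Here $\omega,\omega'$ are uniform signs, and $g\in\{1,2\}$ equals $1+\theta$ with probability $1/2+\zeta$, where $\zeta:=1/(\tau n^2)$. All three are drawn independently for each data-point.

The vector $Y$ is bounded and has mean zero. Its stationary covariance is block diagonal. The first block is diagonal with entries $2\pm4\zeta$, and the second has norm at most $1$. So the top eigenvector is $e_{1+\theta}$, and an estimate with $\sin^2$ error below $1/2$ determines $\theta$.

The upper bounds carry over because $X$ can be read from $Y$. For the lower bounds, an algorithm that sees $X$ can generate $Y$ with a uniform $g$. For $T\le\tau n\log n$, this changes the law of the data by at most $T\zeta=o(1)$. Each lower bound above limits the average success probability to $3/5+o(1)$, so each remains valid. \qed

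\end{document}
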